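\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\SZ}{\operatorname{SZ}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Syz}{\operatorname{Syz}}
\numberwithin{equation}{section}
\title{Cohomological rigidity over products of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the cohomological rigidity problem for quasitoric manifolds over products of intervals and non-triangular polygons, in every dimension $n\geq4$. If the product has no interval factor, then every isomorphism of integral cohomology rings is induced by a diffeomorphism. If it has an interval factor, then it carries quasitoric manifolds with isomorphic cohomology rings and different homotopy types. In that case the strong zero-product pairs of Fu, Gong, Ivanov and Li are the only obstruction: a ring isomorphism comes from a homotopy equivalence exactly when it preserves them. The positive results apply to projective toric manifolds, and they remain true when Pogorelov polytopes and their higher-dimensional analogues are allowed as factors.
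\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A class of manifolds is \emph{cohomologically rigid} if its members are distinguished by their integral cohomology rings. It is \emph{strongly} rigid if every isomorphism between these rings comes from a diffeomorphism. Masuda and Suh~\cite{MS08} raised the rigidity problem for toric manifolds and for the quasitoric manifolds of Davis and Januszkiewicz~\cite{DJ91}.

Strong rigidity holds for Bott manifolds~\cite{CHJ25}. Rigidity is also known over Pogorelov polytopes~\cite{BEMPP17} and, more generally, over flag polytopes with the separable circuit condition~\cite{FMW}, where the ring even recovers the torus action. There are further results on projective bundles over toric surfaces~\cite{CP16} and on some iterated bundles over cubes~\cite{Has}. In general, however, rigidity fails. Fu, Gong, Ivanov and Li~\cite{FGIL} found toric manifolds over $P_5\times I^2$, and quasitoric manifolds over $I^n$ for $n\geq4$, that have isomorphic cohomology rings and different homotopy types. Here $P_m$ is an $m$-gon and $I$ is an interval.

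Their invariant is the set $\SZ^{2,2}(M)$ of \emph{strong zero-product pairs}. By \cite[Proposition~2.7]{FGIL}, it consists of the pairs $u,v\in H^2(M)$ for which the sum $L_u\oplus L_v$ of the corresponding line bundles has a nowhere-zero section. Two questions arise. Over which polytopes does rigidity survive? Where it fails, is the new invariant the only missing information?

In this paper, we answer both questions for products of intervals and non-triangular polygons. A square counts as two intervals.

\begin{theorem*}[Theorems~\ref{th:rigid}, \ref{th:SZ} and~\ref{th:examples}]
Let $Q=P_{m_1}\times\dots\times P_{m_r}\times I^s$, where all $m_a\geq5$ and $\dim Q\geq4$. The following are equivalent:
\begin{enumerate}
\item $s=0$;
\item every isomorphism between the cohomology ring of a quasitoric manifold over $Q$ and that of any quasitoric manifold is induced by a diffeomorphism;
\item quasitoric manifolds over $Q$ with isomorphic cohomology rings are homotopy equivalent.
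\end{enumerate}
For arbitrary $s$, an isomorphism as in \textup{(2)} is induced by a homotopy equivalence if and only if it preserves strong zero-product pairs.
\end{theorem*}

No bundle structure is assumed. As a special case, towers of toric bundles with at least two stages, whose fibres are toric surfaces with $b_2\geq3$, are strongly rigid. This fails for a single surface~\cite{FM88}. We prove the positive statements for a larger class of products, which also allows the polytopes of~\cite{FMW} as factors. Our results do not cover arbitrary flag polytopes, and for $s>0$ they give a homotopy classification only.

Over a polygon the ring does not determine the torus action, so we cannot proceed by recovering characteristic data. Instead, we write the two manifolds as quotients of moment-angle manifolds by the same torus. Derivations of their common Tor algebra match the factors of the two polytopes; this step works for all flag polytopes. We then compare corresponding factors equivariantly. On a polygon factor the torus acts through a subtorus of corank $0$, $1$ or $2$. Corank $1$ is handled by gluing over a three-dimensional orbit space, and corank $2$ by an $h$-cobordism.

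The use of the Tor algebra goes back to Choi, Panov and Suh~\cite{CPS10}, and the use of induced cycles to Fan, Ma and Wang~\cite{FMW}. Product decompositions of this algebra were studied by Amelotte and Briggs~\cite{AB}. The corank $1$ case is a quasitoric version of a theorem of Holm, Kessler and Tolman~\cite{HKT} on Hamiltonian circle actions, and our proof of it is in the spirit of Fintushel~\cite{Fin77}.

Section~\ref{sec:quotients} fixes notation and collects known facts. We match the factors in Section~\ref{sec:factors} and treat polygon factors in Section~\ref{sec:polygons}. The rigidity theorems are proved in Section~\ref{sec:rigidity}, and the counterexamples are built in Section~\ref{sec:examples}.

\section{Quasitoric manifolds as torus quotients}\label{sec:quotients}

In this section, we restate the realization of a ring isomorphism as an equivariant problem. Cohomology is integral unless indicated otherwise, and ring isomorphisms are graded. The background can be found in~\cite{BP15}.

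Let $Q$ be a simple $n$-polytope, given by affine inequalities $h_i\geq0$ with facets $F_1,\dots,F_m$. Let $K$ be the complex of those $\sigma\subset\{1,\dots,m\}$ for which $\bigcap_{i\in\sigma}F_i\neq\varnothing$. The \emph{moment-angle manifold} of $Q$ is
\[
Z=\{z\in\C^m\mid (|z_1|^2,\dots,|z_m|^2)\in(h_1,\dots,h_m)(Q)\}.
\]
It is invariant under $T^m=(S^1)^m$ and under conjugation of any coordinate. We identify $Q$ with $Z\cap\R_{\geq0}^m$. Up to equivariant diffeomorphism, $Z$ depends only on~$K$ \cite[\S4]{BM06}, and products of polytopes give products of manifolds.

A quasitoric manifold over $Q$ is a quotient $M=Z/T$ by a freely acting subtorus of rank $m-n$, with the quotient smooth structure. Projective toric manifolds are of this form. Let $H$ be the character group of $T$, and let $D_i\in H$ be the $i$th coordinate character. Freeness means that
\begin{equation}\label{eq:basis}
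\{D_i\mid i\notin\sigma\}\text{ is a basis of $H$ for every maximal simplex $\sigma\in K$.}
\end{equation}
By \cite{DJ91}, we have $H^2(M)=H$ and $H^*(M)=\Sym(H)/\mathcal I$. The ideal $\mathcal I$ is generated by the products $q_\omega=\prod_{i\in\omega}D_i$ over the minimal non-faces $\omega$ of $K$.

\begin{notation}\label{not:setup}
Let $\varphi\colon H^*(M')\to H^*(M)$ be a ring isomorphism, where $M'$ is another quasitoric manifold. Objects attached to $M'$ carry a prime. We use $\varphi$ to identify $H'$ with $H$. Then $T'=T$ and $\mathcal I'=\mathcal I$.
\end{notation}

\begin{lemma}\label{lem:map}
Every $T$-equivariant map $Z\to Z'$ descends to a homotopy equivalence $M\to M'$ that induces $\varphi$.
\end{lemma}

\begin{proof}
The quotient map pulls back one principal $T$-bundle to the other. It therefore induces $\varphi$ in degree two, and hence in all degrees. Both manifolds are simply connected, so Whitehead's theorem applies.
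\end{proof}

Write $K_J$ for the full subcomplex on a set $J$ of vertices, and put
\[
\HH=\Tor^{\Sym(H_\Q)}\bigl(H^*(M;\Q),\Q\bigr).
\]

\begin{proposition}[See {\cite[Lemma~3.7]{CPS10}, \cite[\S\S3.2, 4.5]{BP15}}]\label{prop:tor}
A minimal free resolution of $H^*(M;\Q)$ over $\Sym(H_\Q)$ is obtained from one of the face ring $\Q[K]$ by substituting $D_i$ for the $i$th variable. This makes the bigraded algebra $\HH$ into a $\Z^m$-graded algebra
\[
\HH=\bigoplus_{J\subset\{1,\dots,m\}}\HH_J,\qquad \HH_J\cong\widetilde H^*(K_J;\Q),
\]
where subsets are regarded as $0$--$1$ vectors. The product of $\HH_J$ and $\HH_L$ is zero if $J\cap L\neq\varnothing$. Otherwise it is induced, up to sign, by $K_{J\cup L}\subset K_J*K_L$. The classes $q_\omega\in\HH_\omega$ form a basis of $\Tor_1$.
\end{proposition}

The polytope $Q$ is \emph{flag} if all minimal non-faces have two elements; these are then called \emph{missing edges}. From now on $Q$ is flag. Since $\HH'=\HH$, the polytope $Q'$ is flag as well.

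Let $\Gamma$ be the graph formed by the missing edges. It has no isolated vertices, because $K$ is not a cone. The complex $K$ is the join of the full subcomplexes on the components of $\Gamma$, which we call its \emph{factors}. Accordingly, $Q$ is combinatorially a product of \emph{irreducible} polytopes. Components with two vertices correspond to intervals. We call the remaining factors \emph{large}.

\begin{lemma}\label{lem:pair}
If $i\neq j$ are vertices of a large factor, then $D_i,D_j$ are part of a basis of $H$.
\end{lemma}

\begin{proof}
After interchanging $i$ and $j$ if necessary, there is a missing edge $\{i,k\}$ with $k\neq j$. Choose a vertex of $F_k$ that does not lie on $F_j$. It does not lie on $F_i$ either, so \eqref{eq:basis} applies.
\end{proof}

\begin{definition}[{cf.~\cite{FMW}}]
A flag complex satisfies the \emph{separable circuit condition} if, for each missing edge $\omega$ and each vertex $i\notin\omega$, there is an induced cycle $C\supset\omega$ such that $i\notin C$ and one of the two arcs of $C\setminus\omega$ contains no neighbour of $i$.

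We call a polytope \emph{admissible} if it is combinatorially a product whose factors are polygons with at least five sides, or irreducible flag polytopes of dimension at least three whose complexes satisfy this condition.
\end{definition}

Pogorelov polytopes are examples of factors of the second kind~\cite{FMW,BEMPP17}.

\section{Matching the factors}\label{sec:factors}

In this section, we show that $\varphi$ respects the large factors of an arbitrary flag polytope. Let $R\subset\Sym^2H_\Q$ be the space of quadratic relations. It is equal to $\Tor_1\subset\HH$ and has the two bases $\{q_\omega\}$ and $\{q'_\omega\}$. For a large factor $K_a$, let $R_a\subset R$ be spanned by the $q_\omega$ of its missing edges. Let $U_a\subset H$ be generated by the $D_i$ of its vertices, and let $Z_a$ be its moment-angle manifold.

\begin{proposition}\label{prop:match}
The large factors of $K$ and $K'$ can be indexed by the same set so that:
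\begin{enumerate}
\item $R_a=R'_a$, and the two bases of this space generate the same lattice;
\item $U_a=U'_a$;
\item $K_a$ and $K'_a$ have the same dimension and the same number of vertices;
\item if $K_a$ satisfies the separable circuit condition, then $Z_a$ and $Z'_a$ are $T$-equivariantly diffeomorphic.
\end{enumerate}
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{lem:der}
Let $\delta$ be a derivation of $\HH$ that preserves the bigrading. Then $\delta(R_a)\subset R_a$ for every large factor $K_a$. If $K_a$ satisfies the separable circuit condition, then $\delta(q_\tau)\in\Q q_\tau$ for every missing edge $\tau$ of $K_a$.
\end{lemma}

\begin{proof}
Let $\tau$ be a missing edge of $K_a$, and suppose that $q_\omega$ occurs in $\delta(q_\tau)$ for some $\omega\neq\tau$. The $\Z^m$-homogeneous components of $\delta$ are derivations. Hence there is a derivation $\epsilon$ of multidegree $\omega-\tau$ with $\epsilon(q_\tau)=q_\omega$.

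Let $i\in\tau\setminus\omega$, let $J$ be a set that contains $i$ and is disjoint from $\omega$, and let $y\in\HH_J$. We claim that
\begin{equation}\label{eq:vanish}
q_\omega\cdot\bigl(y|_{K_{J\setminus i}}\bigr)=0.
\end{equation}
Indeed, $q_\tau y=0$ because $\tau$ meets $J$. Applying $\epsilon$ gives
\[
q_\omega y=-q_\tau\,\epsilon(y)\quad\text{in }\HH_{J\cup\omega}.
\]
Restrict both sides to the full subcomplex obtained by deleting $i$. The join product is natural, so the left side becomes the product in \eqref{eq:vanish}, up to sign. The right side becomes zero, since $K_{\tau\setminus i}$ is a point. This proves the claim.

Suppose that $\omega$ lies in another factor. As $K_a$ is large, we can write $\tau=\{i,j\}$ so that there is a second missing edge $\{j,k\}$. Put $J=\{i,j,k\}$. The vertex $j$ is isolated in $K_J$; let $y\in\widetilde H^0(K_J;\Q)$ be the class of its indicator function. Then \eqref{eq:vanish} says that $q_\omega q_{\{j,k\}}=0$ in $\HH$. But this product generates the first cohomology of the induced $4$-cycle on $\omega\cup\{j,k\}$, a contradiction.

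Now suppose that $\omega$ lies in $K_a$ and that $K_a$ satisfies the separable circuit condition. Choose $i\in\tau\setminus\omega$ and a cycle $C$ as in the definition, and put $J=(C\setminus\omega)\cup\{i\}$. One arc of $C\setminus\omega$ is a component of $K_J$; let $y$ be the class of its indicator function. The product in \eqref{eq:vanish} then generates $H^1(K_C;\Q)$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
For each vertex $i$ of $K$, multiplication by the $i$th coordinate of the multidegree is a derivation of $\HH$. The joint eigenspaces of these derivations in $R$ are the lines $\Q q_\omega$. By Lemma~\ref{lem:der} applied to $K'$, they preserve each $R'_b$. Thus $R'_b$ is spanned by some of the $q_\omega$.

Let $\Syz$ be the kernel of multiplication $H_\Q\otimes R\to\Sym^3H_\Q$. By Proposition~\ref{prop:tor}, it is spanned by the elements
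\begin{equation}\label{eq:syz}
D_k\otimes q_{\{i,j\}}-D_j\otimes q_{\{i,k\}},
\end{equation}
where $\{i,j\}$ and $\{i,k\}$ are distinct missing edges. By Lemma~\ref{lem:pair}, the smallest subspace $R_+\subset R$ with $\Syz\subset H_\Q\otimes R_+$ is $\bigoplus_aR_a$. The same description holds for $K'$, so
\[
\bigoplus_aR_a=\bigoplus_bR'_b,\qquad
\Syz=\bigoplus_b\Syz\cap(H_\Q\otimes R'_b).
\]
In particular, each $q_\omega\in R_a$ lies in some $R'_b$. The two quadrics in \eqref{eq:syz} lie in the same $R'_b$, since neither term belongs to $\Syz$ by itself. The missing edges of $K_a$ form a connected graph, so $R_a\subset R'_b$ for a single $b$. By symmetry, $R_a=R'_b$, and we renumber so that $b=a$. The $q_\omega$ are independent and generate the quadratic part of $\mathcal I$ over $\Z$. Hence both bases of $R_a$ generate $R_a\cap\mathcal I$. This proves (1).

For $\beta\in\operatorname{Hom}(H,\Z)$, the derivative of $q_{\{i,j\}}$ along $\beta$ is $\beta(D_i)D_j+\beta(D_j)D_i$. By Lemma~\ref{lem:pair}, the group $U_a$ is generated by all such derivatives of elements of $R_a\cap\mathcal I$. This proves (2).

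By \eqref{eq:basis}, a linear relation among the $D_i$ of $K_a$ is determined by its coefficients on any maximal simplex of $K_a$. A basis of these relations is therefore part of a system of parameters for the Cohen--Macaulay ring $\Q[K_a]$. Consequently, $\Sym(U_a\otimes\Q)/(R_a)$ has the same graded Betti numbers as $\Q[K_a]$. If $K_a$ is an $(n_a-1)$-sphere with $m_a$ vertices, the last of them lies in homological degree $m_a-n_a$ and polynomial degree $m_a$. Thus (1) and (2) imply (3).

In the situation of (4), Lemma~\ref{lem:der} shows that each $q_\omega\in R_a$ is a joint eigenvector of the derivations given by the multigrading of $K'$. Hence the two bases of $R_a$ agree up to order and scalars. By Lemma~\ref{lem:pair}, the $D_i$ of $K_a$ are primitive and pairwise non-proportional, and so are the $D'_i$ of $K'_a$. Unique factorization now gives a bijection $i\mapsto i'$ with $D'_{i'}=\pm D_i$ that preserves missing edges. It is an isomorphism of flag complexes. Compose the resulting diffeomorphism $Z_a\to Z'_a$ with conjugation of the coordinates that carry a minus sign.
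\end{proof}

\section{Polygon factors}\label{sec:polygons}

Throughout this section, $K_a$ is the boundary of an $m$-gon with $m\geq5$. By Proposition~\ref{prop:match}, so is $K'_a$. We index the sides of each polygon cyclically by $\Z/m$. Let $G$ be the quotient torus of $T$ with character group $U=U_a=U'_a$. The families $(D_i)$ and $(D'_i)$ give two embeddings $G\subset T^m$, through which $T$ acts on $Z_a$ and $Z'_a$. Our aim is the following statement.

\begin{proposition}\label{prop:polygon}
There is a compact smooth $G$-manifold with boundary $Z_a\sqcup Z'_a$ for which both boundary inclusions are equivariant homotopy equivalences.
\end{proposition}

We call such a manifold an \emph{equivariant $h$-cobordism}. An equivariant diffeomorphism provides one.

By \eqref{eq:basis}, deleting two consecutive members of $(D_i)$ leaves a basis of a direct summand of $U$. So the \emph{corank} $d=m-\operatorname{rank}U$ is $0$, $1$ or $2$. We begin with $d=1$.

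\begin{notation}\label{not:corank1}
Suppose that $d=1$. Let $\sum w_iD_i=0$ generate the linear relations. The quotient of $U$ by the summand just mentioned is $\Z^2/\Z(w_i,w_{i+1})$, so consecutive $w_i$ are coprime. In particular, $w_i=0$ implies $|w_{i\pm1}|=1$. The cocharacter lattice of $G$ is
\[
\Lambda=\operatorname{Hom}(U,\Z)=\Bigl\{\xi\in\Z^m\Bigm|\sum w_i\xi_i=0\Bigr\}.
\]
Let $e_i$ be the standard basis of $\Z^m$, and put $p_i=e_i/w_i$ when $w_i\neq0$.

The zero set of $R_a$ in $\Lambda_\R$ consists of the vectors supported on two consecutive indices. It is a union of lines $\ell$ of two types, and we attach a vector $\mu_\ell\in\Lambda_\Q$ to each:
\begin{itemize}
\item if $w_iw_{i+1}\neq0$, the \emph{simple} line $\ell$ spanned by $\mu_\ell=p_{i+1}-p_i$;
\item if $w_i=0$, the \emph{double} line $\ell=\R e_i$, with $\mu_\ell=p_{i+1}-p_{i-1}$.
\end{itemize}
Let $\mathcal G$ be the graph whose vertices are these lines. It has one edge, labelled $|w_i|$, for each side $i$ with $|w_i|\geq2$. This edge joins the two simple lines at the ends of that side.
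\end{notation}

\begin{lemma}\label{lem:graph}
The pair $(U,R_a)$ determines the lines, their types and the labelled graph $\mathcal G$. It determines the vectors $\mu_\ell$ up to one common sign.
\end{lemma}

\begin{proof}
The lines are the components of the zero set of $R_a$. Let $V_\ell\subset\Lambda_\R$ be the subspace orthogonal to $\ell$ under the polarizations of all quadrics in $R_a$. A vector lies in $V_\ell$ exactly when its $j$th coordinate vanishes for every $j$ that forms a missing edge with an index in the support of $\ell$. Thus $V_\ell=\ell$ for a simple line, and $V_\ell=\ell\oplus\R\mu_\ell$ for a double line. This determines the types.

Let $G_\ell\subset G$ be the circle with Lie algebra $\ell$. For a double line it is the $i$th coordinate circle. For a simple line it is $G\cap T^{\{i,i+1\}}$, which is connected by coprimality. Two distinct circles $G_\ell$ therefore meet nontrivially exactly when their lines are adjacent in $\mathcal G$, and the order of the intersection is the label.

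The spaces $V_\ell$ span $\Lambda_\R$, which has dimension $m-1$, and their dimensions add up to $m$. So the kernel of $\bigoplus V_\ell\to\Lambda_\R$ is a line. It is spanned by $(\mu_\ell)$, since $\sum\mu_\ell=0$. Finally, each $\mu_\ell$ is a primitive vector of $\Lambda$ divided by the product of the labels at $\ell$. This fixes the scale up to sign.
\end{proof}

\begin{lemma}\label{lem:corank1}
If $d=1$, then $Z_a$ and $Z'_a$ are $G$-equivariantly diffeomorphic.
\end{lemma}

\begin{proof}
Take both polygons to be the regular $m$-gon $P$. After conjugating coordinates, we may assume that all $w_i,w'_i\geq0$. By Lemma~\ref{lem:graph}, after possibly reversing the cyclic order of the second polygon, we have $\mu_\ell=\mu'_\ell$ for all $\ell$. Call side $i$ a \emph{unit} side if $w_i=1$. If there is none, then $\mathcal G$ is a cycle. Otherwise the unit sides cut $\partial P$ into pieces that correspond to the components of $\mathcal G$. So both polygons have the same number of unit sides.

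\emph{Step 1: lattice maps.}
Assume that there is a unit side. A component $c$ of $\mathcal G$ corresponds to a run of sides $i,\dots,i+k$ in the first polygon, and $j,\dots,j+k$ in the second, in which only the first and last sides are unit sides. We have $\Z^m=\Lambda\oplus\Z e_i$, and similarly for every unit side of either polygon. We define an isomorphism $\psi_c\colon\Z^m\to\Z^m$ that carries the first embedding of $\Lambda$ to the second.

Suppose that $c$ is a path of simple lines, with vectors $\mu_1,\dots,\mu_k$ in the order of the first polygon. Then $p_{i+l}=p_i+\mu_1+\dots+\mu_l$. The second polygon traverses the path in the same or in the opposite order.
\begin{itemize}
\item In the same order, put $\psi_c(e_i)=e'_j$. Then $\psi_c(p_{i+l})=p'_{j+l}$. As the labels agree, $\psi_c(e_{i+l})=e'_{j+l}$.
\item In the opposite order, put $\psi_c(e_i)=-e'_{j+k}$. Since $p'_{j+k-l}=p'_{j+k}-\mu_1-\dots-\mu_l$, we get $\psi_c(e_{i+l})=-e'_{j+k-l}$.
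\end{itemize}
If $c$ is a double line, then $k=2$, and we put $\psi_c(e_i)=e'_j$. Then $\psi_c(e_{i+2})=e'_{j+2}$ because $\mu_c=\mu'_c$. Also $\psi_c(e_{i+1})=\pm e'_{j+1}$, since both vectors generate the lattice points of that line. We count this case as being in the same order.

Let $g_c$ be the symmetry of $P$ that matches the sides of the run as $\psi_c$ does. In the same order, $g_c$ is a rotation and $\psi_c$ acts on $\Z^m/\Lambda=\Z$ by $1$. In the opposite order, $g_c$ is a reflection and $\psi_c$ acts by $-1$.

If there is just one unit side, the run contains every side. Then $\psi_c$ is a signed dihedral permutation of the coordinates, and it gives the required diffeomorphism. If there is no unit side, the same formulas, started from $p_i\mapsto\pm p'_j$ for two corresponding sides, define a rational map. It sends every $e_l$ to the corresponding basis vector up to sign, and we conclude in the same way. From now on there are at least two unit sides.

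\emph{Step 2: the non-free part.}
A point of $Z_a$ has nontrivial stabilizer in $G$ exactly when it lies over a vertex or a non-unit side of $P$. The components of this subset of $\partial P$ correspond to the components $c$ of $\mathcal G$. Choose small disjoint closed neighbourhoods $\Delta_c\subset P$ of them, each cut off by a smooth arc that ends transversally on the two unit sides. Put $\Delta'_c=g_c(\Delta_c)$; these are also disjoint if the $\Delta_c$ are small. Let $N_c\subset Z_a$ and $N'_c\subset Z'_a$ be the preimages. Regarding $\psi_c$ as an automorphism of $T^m$, define
\[
f_c\colon N_c\to N'_c,\qquad f_c(t\cdot x)=\psi_c(t)\cdot g_c(x)\qquad(t\in T^m,\ x\in\Delta_c).
\]
The coordinates $z_l$ outside the run do not vanish on $N_c$. The map $f_c$ permutes the moduli of all coordinates. It sends each coordinate of the run, or its conjugate, to the corresponding coordinate after multiplication by a monomial in the phases $z_l/|z_l|$. The remaining phases of the image are also such monomials. Hence $f_c$ is well defined and smooth, and so is its inverse. It is $G$-equivariant by the choice of $\psi_c$.

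Over the interior of $P$, both $G$-orbit spaces are $\operatorname{int}P\times S^1$. There $f_c$ induces $g_c\times(\pm1)$, which preserves orientation by Step~1.

\emph{Step 3: the free part.}
Let $E$ and $E'$ be the closures of the complements of $\bigcup N_c$ and $\bigcup N'_c$. They are principal $G$-bundles over compact $3$-manifolds $Y$ and $Y'$. Collapsing the circles of $P\times S^1$ over $\partial P$ gives $S^3$, and $Y$ is the part of this sphere over the closure of $P\setminus\bigcup\Delta_c$. So $Y$ is $S^3$ with one open ball removed for each $c$, and likewise for $Y'$.

The maps $f_c$ induce an orientation-preserving diffeomorphism $\partial Y\to\partial Y'$. Diffeomorphisms of $S^2$ extend over the ball, so the disc theorem extends it to a diffeomorphism $h\colon Y\to Y'$. The $f_c$ give an isomorphism $E\cong h^*E'$ over $\partial Y$. The only obstruction to extending it over $Y$ lies in
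\[
H^2(Y,\partial Y;\Lambda)\cong H_1(Y;\Lambda)=0.
\]
Choose a smooth extension, and glue it to the $f_c$ using invariant collars.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polygon}]
If $d=0$, then $(D_i)$ and $(D'_i)$ are bases of $U$. The zero set of $R_a$ is the union of the planes $\R e_i+\R e_{i+1}$, and their nonzero pairwise intersections are the coordinate axes. So the two bases agree up to signs and a dihedral permutation, which gives an equivariant diffeomorphism. The case $d=1$ is Lemma~\ref{lem:corank1}.

If $d=2$, then deleting two consecutive $D_i$ leaves a basis of $U$. Thus $F=Z_a/G$ and $F'=Z'_a/G$ are quasitoric $4$-manifolds. By Proposition~\ref{prop:match}(1), the identity of $U$ extends to an isomorphism of their cohomology rings. For suitable orientations it is an isometry of intersection forms. Every isometry between the forms of two closed, simply connected smooth $4$-manifolds is induced by a smooth $h$-cobordism; see \cite{Wal64} and \cite{Kre01}. Let $W$ be such an $h$-cobordism, and extend the principal $G$-bundle $Z_a\to F$ over $W$. Its restriction to $F'$ is classified by the identity $U\to H^2(F')$, and is therefore $Z'_a$. The total space is the required manifold.
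\end{proof}

\section{Cohomological rigidity}\label{sec:rigidity}

In this section, we assemble the factors and obtain the two positive results.

\begin{theorem}\label{th:rigid}
Let $M$ be a quasitoric manifold over an admissible polytope of dimension $n\geq3$, and let $M'$ be any quasitoric manifold. Then every ring isomorphism $\varphi\colon H^*(M')\to H^*(M)$ is induced by a diffeomorphism.
\end{theorem}

\begin{proof}
We use Notation~\ref{not:setup}. Since $R=\bigoplus R_a=\bigoplus R'_a$, the polytope $Q'$ has no interval factor. So $Z=\prod_{a=1}^rZ_a$ and $Z'=\prod_{a=1}^rZ'_a$. Propositions~\ref{prop:match}(4) and~\ref{prop:polygon} give $T$-equivariant $h$-cobordisms $W_a$ from $Z_a$ to $Z'_a$. Glue the manifolds
\[
Z'_1\times\dots\times Z'_{a-1}\times W_a\times Z_{a+1}\times\dots\times Z_r,\qquad 1\leq a\leq r,
\]
end to end. The result is an equivariant $h$-cobordism $W$ from $Z$ to $Z'$. It maps equivariantly to $Z$, so $T$ acts freely on it. Hence $W/T$ is a simply connected smooth $h$-cobordism from $M$ to $M'$.

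As $\dim M\geq6$, the $h$-cobordism theorem shows that $W/T$ is a product. The resulting diffeomorphism $M\to M'$ pulls back the bundle $Z'$ to $Z$, because both are restrictions of $W\to W/T$. It induces $\varphi$ by Lemma~\ref{lem:map}.
\end{proof}

\begin{theorem}\label{th:SZ}
Let $M$ be a quasitoric manifold over $Q_+\times I^s$, where $Q_+$ is admissible or a point, and let $M'$ be any quasitoric manifold. For a ring isomorphism $\varphi\colon H^*(M')\to H^*(M)$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is induced by a homotopy equivalence;
\item $\varphi$ maps $\SZ^{2,2}(M')$ into $\SZ^{2,2}(M)$;
\item $(\varphi D'_i,\varphi D'_j)\in\SZ^{2,2}(M)$ for each interval factor $\{i,j\}$ of $K'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Nowhere-zero sections can be pulled back, so (1) implies (2). A section of $L_u\oplus L_v$ over a quasitoric manifold is an equivariant map from its moment-angle manifold to $\C^2$, on which $T$ acts by the characters $u$ and $v$. For an interval factor $\{i,j\}$, the map $(z_i,z_j)$ has no zero on $Z'$. So (2) implies (3).

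Assume (3). We construct a $T$-map from $Z$ to each factor of $Z'$. For a large factor, project to $Z_a$ and apply the equivariant homotopy equivalence $Z_a\to Z'_a$ given by Proposition~\ref{prop:match}(4) or~\ref{prop:polygon}. An interval factor of $Z'$ is the sphere $S^3$ in the representation with characters $D'_i,D'_j$. By (3), there is a nowhere-zero equivariant map from $Z$ to this representation, and we normalize it. Together these give a $T$-map $Z\to Z'$, and Lemma~\ref{lem:map} yields (1).
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we show that a single interval factor destroys rigidity. The construction starts from the two six-dimensional manifolds of \cite[\S7]{FGIL}.

\begin{theorem}\label{th:examples}
Let $Q=P_{m_1}\times\dots\times P_{m_r}\times I^s$, where all $m_a\geq5$, $s\geq1$ and $\dim Q\geq4$. Then there are two quasitoric manifolds over $Q$ that have isomorphic cohomology rings and are not homotopy equivalent.
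\end{theorem}

For $r=0$ this is \cite[Corollary~7.6]{FGIL}. Otherwise write $Q=P_m\times Q_1\times I$, where $m\geq5$ and $\dim Q_1\geq1$. Let $N$ be a toric manifold over $Q_1$ that is a product of copies of $\C P^1$ and of toric blow-ups of $\C P^1\times\C P^1$. It has a projection to $\C P^1$ with an invariant section. Let $t\in H^2(N)$ be the pullback of the generator, so that $t^2=0$.

\subsection{The base manifold}
Consider the following data on a square and on a pentagon:
\[
\begin{array}{c|c|c}
&\text{square}&\text{pentagon}\\ \hline
\text{relations}&x_1+x_3+2x_4=2t&x_1-x_3+x_5=2t\\
&x_2+x_3+x_4=-t&x_2-2x_3-x_4-x_5=-t\\ \hline
u&2t+2x_3+x_4&t-x_4+x_5\\
v&3t-x_3-3x_4&4t-x_4-2x_5
\end{array}
\]
For $N=\C P^1$, the relations define the base manifolds of \cite[\S7.2 and \S7.1]{FGIL}. In the notation used there, $(t;x_1,x_2,\dots)$ is $(D_4;D_2,D_3,D_5,D_6)$ for the square and $(D_5;D_2,D_3,D_6,D_4,D_7)$ for the pentagon. Take the square if $m$ is even and the pentagon if $m$ is odd, and call the corresponding $6$-manifold $B_*$. The computations in \cite[Lemmas~7.2 and~7.5]{FGIL} give
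\begin{equation}\label{eq:seed}
uv=0,\quad (u+v)^2\neq0,\quad u+v\equiv w_2\ (\mathrm{mod}\ 2),\quad \int(up_1-u^3)=\pm24.
\end{equation}
In this display and in the proof of Lemma~\ref{lem:base}, $w_2$ and $p_1$ are the Stiefel--Whitney and Pontryagin classes. By \cite[Proposition~2.10]{FGIL}, a pair on a closed oriented smooth $6$-manifold that satisfies \eqref{eq:seed} is not strong.

To obtain an $m$-gon, replace the sides $2,3$ by a run $2_0,3_0,\dots,2_k,3_k$. In the table, substitute
\begin{equation}\label{eq:fold}
x_2=\sum_jx_{2_j},\qquad x_3=\sum_jx_{3_j}.
\end{equation}
The coefficient vectors of consecutive sides in the two relations still form a basis of $\Z^2$. So the $m$ classes $x_i$, subject to these relations, satisfy \eqref{eq:basis} together with the facet classes of $N$. They define a quasitoric manifold $B$ over $P_m\times Q_1$.

\begin{lemma}\label{lem:base}
In $H^*(B)$ we have $uv=0$ and $(u+v)^2\neq0$, and $(u,v)\notin\SZ^{2,2}(B)$.
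\end{lemma}

\begin{proof}
Let $B_0\subset B$ be the $6$-manifold over the invariant section in $N$. The substitution \eqref{eq:fold} defines a ring homomorphism $H^*(B_*)\to H^*(B_0)$. It sends the top-degree generator $tx_1x_2$ to the generator $tx_1x_{2_0}$, so it is injective by Poincar\'e duality. It preserves $w_2\equiv\sum x_i$. It also preserves $p_1=\sum x_i^2$, because distinct copies of one side are disjoint. Hence \eqref{eq:seed} holds on $B_0$, and the pair is not strong there.

Since $t^2=0$ on $N$, there is a ring homomorphism $H^*(B_0)\to H^*(B)$ that fixes $t$ and the $x_i$. This gives $uv=0$ on $B$. The other two assertions follow by restriction to $B_0$.
\end{proof}

For the factor $P_m$ of $B$, the group $U_a$ contains $t$, $u$ and $v$. Eliminating $t$ from the two relations shows that it has corank $1$, with
\[
(w_i)=(1,2,3,\dots,2,3,4)\quad\text{or}\quad(w_i)=(1,2,-5,\dots,2,-5,-2,-1).
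\]

\begin{lemma}\label{lem:auto}
Every automorphism of $U_a$ that preserves $R_a$ sends $u-v$ to $\pm(u-v)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graph}, the dual automorphism permutes the vectors $\mu_\ell$, up to a common sign, according to an automorphism of the labelled graph $\mathcal G$. These vectors span $\Lambda_\Q$, as all lines are simple.

For even $m$, the graph is a path with labels $2,3,\dots,2,3,4$. It has no symmetry, so the automorphism is $\pm1$. For odd $m$, the graph consists of an isolated vertex and a path with labels $2,5,2,\dots,5,2$. Its only nontrivial symmetry reverses the path. Here $u-v=3(x_2-2x_3-x_4)$. The values of $x_2-2x_3-x_4$ on the successive vectors $e_i/w_i$ are
\[
0,\ \tfrac12,\ \tfrac25,\ \tfrac12,\ \dots,\ \tfrac25,\ \tfrac12,\ 0.
\]
This sequence is palindromic. Its successive differences therefore change sign when the path is reversed, and the difference at the isolated vertex is zero. Thus the reversal sends $u-v$ to $\pm(u-v)$.
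\end{proof}

\subsection{The projective bundles}
The last step of the following proof is the argument of \cite[Lemma~4.6]{FGIL}.

\begin{proof}[Proof of Theorem~\ref{th:examples}]
Put $\alpha_\pm=u\pm v$ and $M_\pm=\mathbb P_B(L_0\oplus L_{\alpha_\pm})$. These are quasitoric manifolds over $Q$, and
\[
H^*(M_\pm)=H^*(B)[z_\pm]/\bigl(z_\pm(z_\pm+\alpha_\pm)\bigr).
\]
The pair $(z_\pm,z_\pm+\alpha_\pm)$ is strong, and there is a section $B\to M_\pm$ on which $z_\pm$ vanishes; see \cite[\S3 and Proposition~6.2]{FGIL}. Since $uv=0$, the assignment $z_-\mapsto z_++v$ gives an isomorphism of the two rings.

Suppose that a homotopy equivalence induces $\varphi\colon H^*(M_-)\to H^*(M_+)$. The polygon factors coming from $N$ have corank $2$. By Proposition~\ref{prop:match}, $\varphi$ therefore preserves the pair $(U_a,R_a)$ of the factor $P_m$. Lemma~\ref{lem:auto} gives $\varphi(\alpha_-)=\varepsilon\alpha_-$ with $\varepsilon=\pm1$.

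Put $y_\pm=2z_\pm+\alpha_\pm$ and $\kappa=\alpha_+^2=\alpha_-^2\neq0$, so that $y_\pm^2=\kappa$. For $\gamma\in H^2(B;\Q)$ and $c\in\Q$, we have
\begin{equation}\label{eq:square}
(\gamma+cy_+)^2=(\gamma^2+c^2\kappa)+2c\gamma y_+.
\end{equation}
In particular, every degree two class with square zero comes from $B$. The group $H^2(B)$ is generated by such classes and by the groups $U_b$ of the polygon factors. Hence $\varphi$ preserves $H^2(B;\Q)$, and $\varphi(y_-)=\gamma+cy_+$ with $c\neq0$. The square of this class is $\varphi(\kappa)=\kappa$, so \eqref{eq:square} gives $\gamma=0$ and $c=\pm1$.

The image of the strong pair $(z_-,z_-+\alpha_-)$ now restricts on the section to
\[
\Bigl(\frac{c\alpha_+-\varepsilon\alpha_-}{2},\ \frac{c\alpha_++\varepsilon\alpha_-}{2}\Bigr),
\]
which is $\pm(u,v)$ or $\pm(v,u)$. Strong pairs are closed under pullback, interchange and conjugation. So $(u,v)$ is strong on $B$, contrary to Lemma~\ref{lem:base}.
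\end{proof}

In the theorem of the introduction, (1) implies (2) by Theorem~\ref{th:rigid}, and (2) implies (3) trivially. Theorem~\ref{th:examples} shows that (3) implies (1). The last assertion is Theorem~\ref{th:SZ}.

\end{document}
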